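\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{open}[theorem]{Open Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\At}{\mathfrak{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Kp}{\mathcal{K}^{+}}
\newcommand{\K}{\bar{\mathcal{K}}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\ds}{\mathrm{d}_{\mathrm{s}}}
\newcommand{\dw}{\mathrm{d}_{\mathrm{w}}}
\newcommand{\db}{\mathrm{d}_{\bullet}}

\begin{document}

\title[Uniform attractors for the 3D Navier-Stokes equations]
{A short proof of the uniform attractor theorem for the nonautonomous 3D Navier-Stokes equations}
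\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheskidov and Lu proved that the 3D Navier-Stokes equations (NSE) with a fixed translation bounded force have a weak uniform global attractor and a trajectory attractor, both formed by the complete trajectories of the closure of the set of Leray-Hopf solutions. They also proved that the attraction is strong when the force is normal and these trajectories are strongly continuous. We give a short self-contained proof. A single description of the limits of solutions whose initial times tend to $-\infty$ yields both attractors and the tracking property, in both metrics. The equations enter through two elementary inequalities. We need no Aubin-Lions lemma, no passage to the limit in the equations, and no prior attractor theory for closed systems.
\end{abstract}

\maketitle

\section{Introduction}

The uniform global attractor of a nonautonomous system, in the sense of Haraux \cite{Ha91}, is the smallest closed set that attracts solutions at a rate independent of the initial time. Chepyzhov and Vishik \cite{CV02} described such attractors by embedding the equation in a family of equations indexed by a compact space of symbols. For the 3D Navier-Stokes equations (NSE) one also has to work without uniqueness. This led to the weak global attractor of Foias and Temam \cite{FT87} and to the trajectory attractor of \cite{Se96, CV02}.

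Cheskidov and Lu \cite{CL14} treated the 3D NSE with one fixed translation bounded force. They took the closure $\bar\E$ of the system $\E$ of Leray-Hopf solutions and showed that the complete trajectories of $\bar\E$ make up the weak uniform global attractor and the trajectory attractor of $\E$, and track all of its trajectories. If the force is normal and these complete trajectories are strongly continuous, then the global attractor is strongly compact, and attraction and tracking hold in the $L^2$ norm. Our purpose is to give a simpler proof of this result, which is stated below as Theorems \ref{t:weakNSE} and \ref{t:strongNSE}, and of its abstract version.

The proof in \cite{CL14} has three layers. The first is Cheskidov's theory \cite{C09} of systems with a compact set of trajectories, from which four theorems are quoted. The second compares $\E$ with $\bar\E$, with separate arguments for the global attractor, strong tracking, the energy inequality, and the trajectory attractor. The third verifies the hypotheses by the compactness method for weak solutions, including an $L^{4/3}$ bound on the time derivative and strong convergence at almost every time. The later treatment by Lu \cite{Lu23}, which adds the strong compactness of the trajectory attractor, builds on these results. A related closure construction, for systems with strongly continuous solutions, is used in \cite{Z16} and rests on the theory of multivalued semiflows.

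We replace the first two layers by one statement: the complete trajectories of $\bar\E$ are \emph{exactly} the limits of trajectories of $\E$ whose initial times tend to $-\infty$. Since the approximating trajectories belong to $\E$ itself, one inclusion gives attraction and the other gives minimality, and nothing has to be transferred back from $\bar\E$. The same argument serves for points and for trajectories, in the weak and in the strong metric. The third layer is replaced by the inequalities \eqref{e:equi} and \eqref{e:key}. The first bounds the increments of one Fourier mode. The second is the energy inequality averaged over its starting time, and it bounds the whole energy in terms of finitely many modes. We never need to know that a limit solves an equation or satisfies an energy inequality.

The individual devices are known, and our contribution is the shorter route. The two halves of Lemma \ref{l:limits} occur inside proofs in \cite[Section 5]{C09} and \cite[Theorem 4.3]{CL14}. Arguments with moving times, as in Lemma \ref{l:upgrade}, appear in \cite{C09, Z16}. Lemma \ref{l:omega} is the classical $\omega$-limit argument; see \cite{CCP14} for a version without continuity assumptions and \cite{Ze23} for a unified account. That tracking is the same as attraction of trajectories was pointed out in \cite{Lu23}. Deducing strong convergence from the energy inequality and the continuity of the limit goes back to Ball \cite{B97}, Rosa \cite{R06}, and Cheskidov and Foias \cite{CF06}. The splitting into low and high modes is Friedrichs' inequality, familiar from Hopf's existence proof \cite{Ho51}.

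Section \ref{s:ES} contains the definitions. In Section \ref{s:limits} we study limits of trajectories, and in Section \ref{s:attr} we deduce the abstract theorem. Section \ref{s:NSE} applies it to the 3D NSE. Section \ref{s:open} concerns one symbol in \cite[Theorem 5.8]{CL14} that we read as a misprint (see Remark \ref{r:bar}).

\section{Evolutionary system}\label{s:ES}

We use the setting of \cite{CF06, C09, CL14}. A set $X$ carries a strong metric $\ds$ and a weak metric $\dw$. It is $\dw$-compact, and $\ds(x_n,y_n)\to0$ implies $\dw(x_n,y_n)\to0$. For $\bullet=\s$ or $\w$ we write $X_\bullet=(X,\db)$. Let $\F_\bullet$ be the space of all functions $[0,\infty)\to X$ with the metric of locally uniform convergence
\[
\rho_\bullet(u,v)=\sum_{k\ge1}2^{-k}\sup_{0\le t\le k}\frac{\db(u(t),v(t))}{1+\db(u(t),v(t))}.
\]
We denote restriction to $[0,\infty)$ by $\Pi_+$ and put $T(t)u=\Pi_+u(\cdot+t)$.

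\begin{definition}
An \emph{evolutionary system} $\E$ consists of nonempty sets $\E([\tau,\infty))$, $\tau\in\R$, of functions $[\tau,\infty)\to X$, called trajectories, such that the time translates of a trajectory and its restrictions to smaller half-lines are again trajectories. A function $\R\to X$ is a \emph{complete trajectory} if its restriction to every $[\tau,\infty)$ is a trajectory.
\end{definition}

Let $\Kp=\E([0,\infty))$ and $R(t)X=\{u(t):u\in\Kp\}$. By translation, for $t\ge0$,
\begin{equation}\label{e:shift}
\begin{aligned}
R(t)X&=\{u(0):u\in\E([-t,\infty))\},\\
T(t)\Kp&=\{\Pi_+u:u\in\E([-t,\infty))\}.
\end{aligned}
\end{equation}

Let $B_t$, $t\ge0$, be subsets of a metric space. A set \emph{attracts} this family if each of its $\epsilon$-neighborhoods contains $B_t$ for all large $t$. The \emph{$\omega$-limit} of the family is $\bigcap_{\tau\ge0}\overline{\bigcup_{t\ge\tau}B_t}$, that is, the set of limits of convergent sequences $y_n\in B_{t_n}$ with $t_n\to\infty$. The $\omega$-limit of $R(t)X$ in $X_\bullet$ is denoted by $\omega_\bullet(X)$.

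\begin{definition}
The \emph{global attractor} $\A_\bullet$ is the smallest closed subset of $X_\bullet$ that attracts $R(t)X$. The \emph{trajectory attractor} $\At_\bullet$ is the smallest closed subset of $\F_\bullet$ that attracts $T(t)\Kp$, provided that it is a compact subset of $C([0,\infty);X_\bullet)$ and $T(t)\At_\bullet=\At_\bullet$ for all $t\ge0$. The system is \emph{asymptotically compact} if every sequence $x_n\in R(t_n)X$ with $t_n\to\infty$ has a strongly convergent subsequence.
\end{definition}

A smallest set is in particular minimal, which is what \cite{CL14} requires. The basic hypothesis of \cite{CL14} is
\begin{itemize}
\item[A1] $\Kp$ is a relatively compact subset of $C([0,\infty);X_\w)$.
\end{itemize}
Under A1, let $\bar\E([\tau,\infty))$ be the closure of $\E([\tau,\infty))$ in $C([\tau,\infty);X_\w)$. Translation and restriction are continuous, so $\bar\E$ is an evolutionary system, called the \emph{closure} of $\E$. The objects associated with it carry a bar. We write $\K$ for the set of its complete trajectories. This set is invariant under all time translations.

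A set $A\subset X$ is \emph{invariant} for $\bar\E$ if $A=\{v(t):v\in\K,\ v(0)\in A\}$ for all $t\ge0$. It is \emph{quasi-invariant} if each of its points is $v(0)$ for some $v\in\K$ with $v(\R)\subset A$.

\begin{definition}\label{d:track}
The \emph{uniform tracking property} holds in $\db$ if for every $\epsilon>0$ there is $t_0$ such that, for all $t^*>t_0$ and $u\in\Kp$, some $v\in\K$ satisfies $\rho_\bullet(T(t^*)u,T(t^*)v)<\epsilon$. Equivalently, for any prescribed $\epsilon,\ell>0$ and a suitable $t_0$, one can achieve $\db(u(t),v(t))<\epsilon$ on $[t^*,t^*+\ell]$.
\end{definition}

\section{Limits of trajectories}\label{s:limits}

In this section $\E$ is an evolutionary system satisfying A1. We call a sequence $u_n\in\E([-t_n,\infty))$ \emph{receding} if $0\le t_n\to\infty$. We say that it \emph{$\db$-converges} to $v:\R\to X$ if $\db(u_n(t),v(t))\to0$ uniformly on each bounded interval.

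\begin{lemma}\label{l:limits}
Every receding sequence has a $\dw$-convergent subsequence. The $\dw$-limits of receding sequences are exactly the elements of $\K$.
\end{lemma}

\begin{proof}
For each $\tau$, the restrictions to $[\tau,\infty)$ of all but finitely many $u_n$ lie in $\bar\E([\tau,\infty))$, which is compact by A1. Hence a diagonal subsequence converges, and every limit belongs to $\K$. Conversely, given $v\in\K$, the definition of the closure provides $u_n\in\E([-n,\infty))$ with $\dw(u_n(t),v(t))<1/n$ for $|t|\le n$.
\end{proof}

\begin{lemma}\label{l:upgrade}
Let $\E$ be asymptotically compact. If a receding sequence $\dw$-converges to $v$, then it $\ds$-converges to $v$, and $v$ is strongly continuous.
\end{lemma}

\begin{proof}
Let $n_j\to\infty$ and $s_j\to s\in\R$. Then $u_{n_j}(s_j)\to v(s)$ weakly. Since $u_{n_j}(s_j)\in R(t_{n_j}+s_j)X$ for large $j$, asymptotic compactness gives
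\begin{equation}\label{e:moving}
u_{n_j}(s_j)\to v(s)\quad\text{strongly}.
\end{equation}
In particular, $u_n\to v$ strongly at each fixed time. So, given $s_j\to s$, we can choose $n_j\ge j$ with $\ds(u_{n_j}(s_j),v(s_j))<1/j$, and \eqref{e:moving} shows that $v$ is strongly continuous. Now \eqref{e:moving} gives $\ds(u_{n_j}(s_j),v(s_j))\to0$ for all $n_j\to\infty$ and $s_j\to s$, which is uniform convergence on bounded intervals.
\end{proof}

To obtain asymptotic compactness we use the following condition. A Banach space has the Radon-Riesz property if weak convergence together with convergence of the norms implies strong convergence. Every Hilbert space has this property.
\begin{itemize}
\item[E] $X$ lies in a Banach space with the Radon-Riesz property and norm $|\cdot|$, $\ds(x,y)=|x-y|$, and $\dw$ induces the weak topology. Whenever a receding sequence $\dw$-converges to a strongly continuous $v$, we have $\limsup_n|u_n(0)|\le|v(0)|$.
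\end{itemize}

\begin{lemma}\label{l:AC}
If $\E$ satisfies E and every $v\in\K$ is strongly continuous, then $\E$ is asymptotically compact.
\end{lemma}

\begin{proof}
By \eqref{e:shift}, a sequence $x_n\in R(t_n)X$ with $t_n\to\infty$ has the form $u_n(0)$ with $u_n$ receding. By Lemma \ref{l:limits}, a subsequence $\dw$-converges to some $v\in\K$. Along it $x_n\to v(0)$ weakly and $\limsup|x_n|\le|v(0)|\le\liminf|x_n|$, so $x_n\to v(0)$ strongly.
\end{proof}

\section{Global and trajectory attractors}\label{s:attr}

\begin{lemma}\label{l:omega}
Let $B_t$, $t\ge0$, be nonempty subsets of a metric space. Suppose that every sequence $y_n\in B_{t_n}$ with $t_n\to\infty$ has a convergent subsequence. Then the $\omega$-limit $\omega$ of this family is nonempty and compact, and it is the smallest closed attracting set.
\end{lemma}

\begin{proof}
Every such sequence has a subsequence converging to a point of $\omega$, so it cannot stay at distance at least $\epsilon$ from $\omega$. Thus $\omega$ is nonempty and attracting. A closed attracting set contains the limit of every such convergent sequence, so it contains $\omega$. Finally, given $z_n\in\omega$, choose $t_n\ge n$ and $y_n\in B_{t_n}$ within $1/n$ of $z_n$. A subsequence of $y_n$, and hence of $z_n$, converges to a point of $\omega$.
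\end{proof}

\begin{theorem}\label{t:abstract}
Let $\E$ be an evolutionary system satisfying A1, and put
\[
\A=\{v(0):v\in\K\},\qquad \At=\Pi_+\K .
\]
The following statements hold for $\bullet=\w$. If $\E$ is asymptotically compact, they also hold for $\bullet=\s$.
\begin{enumerate}
\item The global attractor exists, is $\db$-compact, and $\A_\bullet=\omega_\bullet(X)=\A$.
\item The trajectory attractor exists, $\At_\bullet=\At$, and $\{u(t):u\in\At\}=\A$ for all $t\ge0$.
\item The uniform tracking property holds in $\db$.
\end{enumerate}
In either case, $\A$ is the largest invariant and the largest quasi-invariant set for $\bar\E$, and $\A=\bar\omega_\s(X)=\bar\omega_\w(X)=\bar\A_\w$.
\end{theorem}

\begin{proof}
By Lemmas \ref{l:limits} and \ref{l:upgrade}, every receding sequence has a $\db$-convergent subsequence, the limits are exactly the elements of $\K$, and these are $\db$-continuous. By \eqref{e:shift}, the sequences $y_n\in R(t_n)X$ and $y_n\in T(t_n)\Kp$ with $t_n\to\infty$ are exactly the sequences $u_n(0)$ and $\Pi_+u_n$, respectively, with $u_n$ receding. Hence Lemma \ref{l:omega} applies to $R(t)X$ in $X_\bullet$ and to $T(t)\Kp$ in $\F_\bullet$, and the $\omega$-limits are $\A$ and $\At$. So these sets are compact and are the smallest closed attracting sets. This proves (1).

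The translation invariance of $\K$ gives $T(t)\At=\At$ for $t\ge0$ and
\begin{equation}\label{e:sections}
\{v(t):v\in\K\}=\A,\qquad t\in\R,
\end{equation}
which completes (2). It also gives $\At=T(t^*)\K$ for every $t^*$, so (3) just says that $\At$ attracts $T(t)\Kp$.

By \eqref{e:sections}, $\A$ is invariant and quasi-invariant. A set with either property consists of values of elements of $\K$, so it lies in $\A$. Finally, $\A\subset\bar R(t)X\subset\overline{R(t)X}^{\,\w}$ for all $t\ge0$, whence
\[
\A\subset\bar\omega_\s(X)\subset\bar\omega_\w(X)\subset\omega_\w(X)=\A .
\]
Lemma \ref{l:omega}, applied to $\bar R(t)X$ in the compact space $X_\w$, gives $\bar\A_\w=\bar\omega_\w(X)$.
\end{proof}

\begin{remark}
Two comments, not needed for the NSE, show that we have recovered the abstract Theorems 3.5--3.7 and 4.3--4.5 of \cite{CL14}.

First, without A1, Lemma \ref{l:omega} still gives $\A_\w=\omega_\w(X)$. For an asymptotically compact system it also gives the strongly compact attractor $\A_\s=\omega_\s(X)$, which equals $\omega_\w(X)$ because weakly convergent sequences $x_n\in R(t_n)X$, $t_n\to\infty$, then converge strongly.

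Second, the hypotheses A2 and A3 of \cite{CL14} imply E. Hypothesis A2 consists of the first sentence of E and the requirement that for each $\epsilon>0$ there be $\delta>0$ with $|u(t)|\le|u(s)|+\epsilon$ for all $u\in\Kp$, $t>0$, and a.e.\ $s\ge0$ in $(t-\delta,t)$. Hypothesis A3 says that a sequence in $\Kp$ that is Cauchy in $C([0,\ell];X_\w)$ is $\ds$-Cauchy at almost every time in $[0,\ell]$. Let $u_n$ and $v$ be as in E. After translating and discarding countably many null sets, we get $\limsup|u_n(0)|\le\lim|u_n(s)|+\epsilon=|v(s)|+\epsilon$ for a.e.\ $s\in(-\delta,0)$. Now let $s\to0$ and then $\epsilon\to0$.
\end{remark}

\section{3D Navier-Stokes equations}\label{s:NSE}

On the periodic box $[0,L]^3$ we consider
\[
\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p=g(t),\qquad\nabla\cdot u=0,
\]
with $\nu>0$. Let $\mathcal V$ be the space of divergence-free trigonometric polynomials with zero mean, and let $H$ and $V$ be its closures in $L^2$ and $H^1$. We write $(\cdot,\cdot)$ and $|\cdot|$ for the $L^2$ inner product and norm, and $\|x\|=|\nabla x|$ for the norm of $V$. Let $e_j\in\mathcal V$ be an orthonormal basis of $H$ of eigenfunctions of the Stokes operator, with eigenvalues $0<\lambda_1\le\lambda_2\le\dots\to\infty$. If $P_N$ is the orthogonal projection onto the span of $e_1,\dots,e_N$, then
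\begin{equation}\label{e:split}
|x|^2\le|P_Nx|^2+\lambda_N^{-1}\|x\|^2,\qquad x\in V.
\end{equation}

A \emph{Leray-Hopf solution} on $[\tau,\infty)$ with force $g\in L^2_{\mathrm{loc}}(\R;V')$ is a weakly continuous function $u:[\tau,\infty)\to H$ in $L^2_{\mathrm{loc}}([\tau,\infty);V)$ such that
\begin{equation}\label{e:weak}
(u(t)-u(s),\phi)=\int_s^t\big(\nu(u,\Delta\phi)+(u,(u\cdot\nabla)\phi)+\langle g,\phi\rangle\big)\,dt'
\end{equation}
for all $\phi\in\mathcal V$ and $t\ge s\ge\tau$, and
\[
|u(t)|^2+2\nu\int_s^t\|u\|^2\,dt'\le|u(s)|^2+2\int_s^t\langle g,u\rangle\,dt'
\]
for a.e.\ $s\ge\tau$ and all $t\ge s$. By the theorem of Leray and Hopf, such a solution exists for every such $g$ and every initial value in $H$ (see \cite{Ho51, CF88}).

Fix a force $g_0$ and put
\[
\eta(\delta)=\frac1\nu\,\sup_{t\in\R}\int_t^{t+\delta}\|g_0\|_{V'}^2\,dt' .
\]
We assume that $g_0$ is \emph{translation bounded}, that is, $\eta(1)<\infty$. It is called \emph{normal} \cite{LWZ05} if $\eta(\delta)\to0$ as $\delta\to0$. Since $2\langle g,u\rangle\le\nu\|u\|^2+\nu^{-1}\|g\|_{V'}^2$, a Leray-Hopf solution whose force is a time translate of $g_0$ satisfies
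\begin{equation}\label{e:energy}
|u(t)|^2+\nu\int_s^t\|u\|^2\,dt'\le|u(s)|^2+\eta(t-s)
\quad\text{for a.e.\ $s$ and all $t\ge s$.}
\end{equation}

Let $X=\{x\in H:|x|\le r\}$, and let $\E([\tau,\infty))$ consist of the Leray-Hopf solutions on $[\tau,\infty)$ that take values in $X$ and whose force is a time translate of $g_0$. In \cite{CL14}, $X$ is an absorbing ball. We only need $r$ to be large enough that these sets are nonempty.\footnote{Any $r$ with $r^2>(2+1/a)\eta(1)$, where $a=\nu\lambda_1$, will do. Averaging \eqref{e:energy} gives $|u(s+1)|^2\le\int_s^{s+1}|u|^2\,dt'+\eta(1)$. Inserting this in \eqref{e:energy} by Poincar\'e's inequality gives $|u(s+1)|^2\le(1+a)^{-1}|u(s)|^2+\eta(1)$ for a.e.\ $s$. Iteration and one more use of \eqref{e:energy} give $\limsup_{t\to\infty}|u(t)|^2\le(2+1/a)\eta(1)$. So every solution eventually stays in $X$.}
Then $\E$ is an evolutionary system with the metrics
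\[
\ds(x,y)=|x-y|,\qquad\dw(x,y)=\sum_{j\ge1}2^{-j}|(x-y,e_j)|.
\]
The choice of $\dw$ does not matter, since all metrics inducing the weak topology on the weakly compact set $X$ are uniformly equivalent. As all translates of $g_0$ are allowed, attraction for $\E$ means attraction of the solutions with the fixed force $g_0$, uniformly in the initial time.

\begin{lemma}\label{l:A1}
The system $\E$ satisfies A1.
\end{lemma}

\begin{proof}
For $u\in\Kp$ and $0\le t-s\le1$, equation \eqref{e:weak} gives
\begin{equation}\label{e:equi}
|(u(t)-u(s),e_j)|\le\Big(\nu r|\Delta e_j|+r^2\|\nabla e_j\|_{L^\infty}+\sqrt{\nu\eta(1)}\,\|e_j\|\Big)\sqrt{t-s}.
\end{equation}
The terms with $j>N$ contribute at most $2^{1-N}r$ to $\dw$. So $\Kp$ is an equicontinuous family of maps into the compact space $X_\w$, and the Arzel\`a-Ascoli theorem applies.
\end{proof}

\begin{lemma}\label{l:E}
If $g_0$ is normal, then $\E$ satisfies E.
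\end{lemma}

\begin{proof}
Let $u\in\E([-1,\infty))$ and take $t=0$ in \eqref{e:energy}. Letting $s\to-1$, we obtain
\begin{equation}\label{e:M}
\int_{-1}^0\|u\|^2\,ds\le M:=\frac{r^2+\eta(1)}{\nu}.
\end{equation}
Averaging instead over $s\in(-\delta,0)$, where $0<\delta\le1$, and using \eqref{e:split} and \eqref{e:M}, we obtain
\begin{equation}\label{e:key}
|u(0)|^2\le\frac1\delta\int_{-\delta}^0|P_Nu|^2\,ds+\frac{M}{\delta\lambda_N}+\eta(\delta).
\end{equation}
Apply this to a receding sequence $u_n$ that $\dw$-converges to a strongly continuous $v$. For fixed $N$ we have $P_Nu_n\to P_Nv$ uniformly on $[-1,0]$. Letting $n\to\infty$ and then $N\to\infty$, we find
\[
\limsup_{n\to\infty}|u_n(0)|^2\le\frac1\delta\int_{-\delta}^0|v|^2\,ds+\eta(\delta).
\]
The right side tends to $|v(0)|^2$ as $\delta\to0$.
\end{proof}

Recall that $\K$ is the set of complete trajectories of $\bar\E$. Lemma \ref{l:A1} and Theorem \ref{t:abstract} with $\bullet=\w$ give the first half of the theorem of Cheskidov and Lu \cite[Theorems 5.8--5.10]{CL14}.

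\begin{theorem}\label{t:weakNSE}
Let $g_0$ be translation bounded. Then the 3D NSE with force $g_0$ have a weak uniform global attractor and a trajectory attractor, given by
\[
\A_\w=\omega_\w(X)=\bar\omega_\s(X)=\{v(0):v\in\K\},\qquad\At_\w=\Pi_+\K .
\]
The set $\A_\w$ is the largest invariant and the largest quasi-invariant set for $\bar\E$, and it equals $\{u(t):u\in\At_\w\}$ for every $t\ge0$. The uniform tracking property holds in the weak metric.
\end{theorem}

Lemmas \ref{l:E} and \ref{l:AC} allow us to take $\bullet=\s$ in Theorem \ref{t:abstract}, which gives the second half.

\begin{theorem}\label{t:strongNSE}
Suppose in addition that $g_0$ is normal and that every $v\in\K$ is strongly continuous. Then $\A_\w$ is strongly compact, $\A_\w=\A_\s=\omega_\s(X)$, and the uniform tracking property holds in the strong metric. The trajectory attractor $\At_\w$ is compact in $C([0,\infty);H)$ and attracts $T(t)\Kp$ in $\F_\s$, hence in $L^\infty_{\mathrm{loc}}((0,\infty);H)$.
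\end{theorem}

The compactness in $C([0,\infty);H)$ is the refinement due to Lu \cite{Lu23}. Here it requires no separate argument.

\begin{remark}
The proof also covers the no-slip condition on a bounded domain. There $\mathcal V$ consists of the smooth compactly supported divergence-free fields. In $\dw$ and \eqref{e:equi} use any orthonormal basis of $H$ contained in $\mathcal V$, and keep the Stokes eigenprojections as $P_N$.
\end{remark}

\begin{remark}\label{r:bar}
In \cite[Theorem 5.8]{CL14} the set $\bar\omega_\s(X)$ of Theorem \ref{t:weakNSE} is printed without the bar. That theorem is obtained there by specializing \cite[Theorem 3.5]{CL14}, which has the bar, and no argument is given for the unbarred set. We therefore read the omission as a misprint. We do not claim that $\A_\w=\omega_\s(X)$ for every translation bounded force. The next section records what we can prove about this identity.
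\end{remark}

\section{An open problem}\label{s:open}

For every translation bounded $g_0$, the set $\omega_\s(X)$ is weakly dense in $\A_\w$. The two sets coincide if all $v\in\K$ are strongly continuous from the left, whether or not $g_0$ is normal.

Indeed, $\omega_\s(X)\subset\omega_\w(X)=\A_\w$. Take $v\in\K$, a receding sequence $u_n$ that $\dw$-converges to $v$, and $0<\delta\le1$. By \eqref{e:M}, for large $n$ there are $s_n\in[-\delta,0]$ with $\|u_n(s_n)\|^2\le M/\delta$. Along a subsequence, $s_n\to s\in[-\delta,0]$ and $u_n(s_n)\to v(s)$ weakly. This convergence is strong because $V$ embeds compactly in $H$, so $v(s)\in\omega_\s(X)$. Since $\delta$ is arbitrary and $\omega_\s(X)$ is strongly closed, both claims follow.

\begin{open}
Is $\omega_\s(X)$ weakly closed, and thus equal to $\A_\w$, for every translation bounded force?
\end{open}

\end{document}
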